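\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\title{Parallel Transports along Webs and Rectifiable Arcs\\
for Arbitrary Connected Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

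\begin{document}
\maketitle

\begin{abstract}
For every connected Lie group it is shown that webs are holonomically isolated
and that their parallel transports form a Lie subgroup with an explicit Lie
algebra. The groups for which this subgroup can always be attained away from
the base points are determined: the last term of the lower central series,
divided by its radical, must have finite centre. For these groups a number of
segments linear in the number of paths suffices. This order is optimal and
replaces an exponential bound. The results are derived from a theorem on
arbitrary rectifiable arcs issuing from a point, which needs neither smoothness
nor a consistent parametrization. That theorem also yields the exact set of
parallel transports along any finite family of piecewise injective rectifiable
paths.
\end{abstract}

\section{Introduction}
The loop approach to gauge theory describes a connection by its parallel
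transports. One therefore has to know which tuples in $G^n$ smooth connections
can assign to $n$ given paths. For the edges of a finite graph all tuples occur.
Smooth paths, however, may share infinitely many segments, and then relations
appear. Baez and Sawin \cite{BS1} decomposed piecewise smooth immersed paths
into webs, which are finite unions of tassels. For compact connected $G$ they
proved that the transports along a tassel form a Lie subgroup of $G^n$.
Lewandowski and Thiemann \cite{LT} showed that this subgroup is $G^n$ if $G$ is
also semisimple. The strongest result known to us is due to Fleischhack
\cite[Theorem 7.5]{F1}, who treated connected reductive linear algebraic groups.
He proved that tassels are holonomically isolated and that the whole subgroup is
attained on parameter intervals $[\tau,t]$ with $t$ arbitrarily small and
$\tau>0$. He obtains the subgroup by repeating a certain product $q(n)$ times,
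with a bound on $q(n)$ that is exponential in $n$.

In this article that theorem is improved in three respects. First, $G$ may be any
connected Lie group. For $\tau=0$ the subgroup property and the isolation always
hold. For $\tau>0$ the statement holds for all tassels if and only if $G$ is
\emph{tame} in the sense of Definition \ref{def:tame}. All linear, all solvable
and all complex groups are tame, whereas the universal cover of $SL(2,\R)$ is
not. Second, for tame $G$ the number of segments needed is at most $C(G)\,n$. For
$SU(2)$ we need $9n-6$ factors altogether, where \cite[Corollary 4.2]{F1} allows
$5^{n-2}$ repetitions, and fewer than $n$ factors never suffice. Third, we treat
arbitrary rectifiable arcs with a common initial point. They may run through
common segments in different orders and directions, so the consistent
parametrization used in \cite{BS1,LT,F1} is not available. Nevertheless, the
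changes of transport that can be produced near the initial point form a Lie
group. This leads to a description of the transports along any finite family of
piecewise injective rectifiable paths. Nonregular curves have also been studied
by Tlas \cite{Tl}, who used transfinite words to decide, for semisimple $G$, when
two $C^1$ curves have the same transport for all connections.

The article is arranged as follows. After the preliminaries we introduce
patterns, which record how paths pass through finitely many points, and study
the groups they generate. Then we relate patterns to smooth connections and
define the group of a fan of arcs. The main results, Theorems \ref{thm:fan} and
\ref{thm:tassel}, are proven in Section \ref{sec:main}. The last section deals
with arbitrary families of paths and with the denseness of smooth connections.
An appendix shows that injectivity cannot be dropped.

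\section{Preliminaries}\label{sec:prelim}
Throughout, $G$ is a connected Lie group with unit $e$, Lie algebra $\fg$ and
universal cover $\wt G$. Complex groups are regarded as real ones, and Lie
subgroups need not be closed. For a set $Q$, the symbol $Q^n$ is the Cartesian
power. Tuples are multiplied componentwise.

Let $M$ be a smooth manifold. An \textbf{arc} is an injective Lipschitz map from
a compact interval, usually $[0,1]$, to $M$. Every rectifiable simple curve can be
parametrized as an arc. A \textbf{path} is a finite product of arcs. This includes
all piecewise $C^1$ immersions. For a tuple $\gamma=(\gamma_1,\dots,\gamma_n)$ of
paths we put $\gamma(I):=\bigcup_i\gamma_i(I)$ and $\im\gamma:=\gamma([0,1])$.

Let $\A$ be the set of smooth connections in a principal $G$-bundle over $M$. The
bundle is trivial near $\im\gamma$ (Appendix \ref{app:triv}). Since $G$ is
connected, the trivialization can be prescribed over finitely many points, such as
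the endpoints of the paths. Our arguments apply to each such trivialization, and
connections will be modified on compact subsets of its domain only. We may
therefore regard connections as $\fg$-valued one-forms on $M$. The parallel
transport $h_A(\gamma_i)$ is the final value of the solution of
$\dot h=h\,A(\dot\gamma_i)$ starting at $e$. It is multiplicative under products of
paths, independent of the parametrization, and continuous under uniform convergence
of $A$. We set
\[
 h_A(\gamma):=(h_A(\gamma_1),\dots,h_A(\gamma_n)),\qquad
 \A_\gamma:=\{h_A(\gamma)\mid A\in\A\}\subseteq G^n .
\]
The same form $A$ has transports in $\wt G$, and these project to those in $G$.

The lower central series is $\fg^{[1]}:=\fg$, $\fg^{[k+1]}:=[\fg,\fg^{[k]}]$. Let
$\fn$ be its last term and $\fu$ the radical of $\fn$. The corresponding connected
Lie subgroups are $G^{[k]}$, $N$ and $U$. The $G^{[k]}$ form the lower central
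series of the abstract group $G$.

\begin{definition}\label{def:tame}
$G$ is called \textbf{tame} iff the semisimple Lie group $N/U$ has finite centre.
\end{definition}

Every Levi subgroup of $G$ covers $N/U$. Hence $G$ is tame if its Levi subgroups
have finite centre. This is so for solvable, compact, complex and linear groups.

We use the following standard facts; see \cite{HN,Kn}.
\begin{itemize}
\item[(L1)] An arcwise connected subgroup of a Lie group is a connected Lie subgroup
\cite{Ya}.
\item[(L2)] A connected normal Lie subgroup of a simply connected Lie group is closed
and simply connected, and the quotient is simply connected.
\item[(L3)] Let $K$ be simply connected and nilpotent. Then $\exp$ is a
diffeomorphism, the centre is connected, and all connected Lie subgroups are closed
and simply connected. The $k$-fold commutator induces a multilinear map of real
vector spaces $(K/K^{[2]})^k\to K^{[k]}/K^{[k+1]}$ whose values span the target.
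\end{itemize}

\section{Richness and Patterns}
Fix a positive integer $n$. For $g\in G$ and $v\in\Z^n$ we write
$g^v:=(g^{v_1},\dots,g^{v_n})$.

\begin{definition}
\begin{itemize}
\item A \textbf{pattern} with $k$ letters is an $n$-tuple $w$ of words in
$x_1^{\pm1},\dots,x_k^{\pm1}$ such that each letter occurs at most once in each
word. Patterns are identified if they differ by renaming or inverting letters.
\item $G_w$ is the image of the map $w:G^k\to G^n$ given by substitution.
\item A \textbf{subpattern} is obtained by deleting letters. The \textbf{product}
$ww'$ is the componentwise concatenation, formed with disjoint sets of letters.
\end{itemize}
\end{definition}

Thus $G_{ww'}=G_wG_{w'}$. A pattern with one letter has the form $x^v$ with
$v\in\{0,\pm1\}^n$. We denote it by $v$, so that $G_v=\{g^v\mid g\in G\}$. This set
is closed under inversion, but it need not be a group.

\begin{definition}
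\begin{itemize}
\item $V\subseteq\{0,\pm1\}^n$ is called \textbf{rich} iff for every $i$ some
$v\in V$ has $v_i\ne0$, and for all $i\ne j$ some $v\in V$ has $|v_i|\ne|v_j|$.
\item A set $\W$ of patterns is called \textbf{admissible} iff it is closed under
products and subpatterns, and contains for all $i,j$ a one-letter pattern $v$ with
$v_i\ne0$ and, if $j\neq i$, $v_j=0$. We then put $G_\W:=\bigcup_{w\in\W}G_w$.
\end{itemize}
\end{definition}

For $V\subseteq\{0,1\}^n$ this is the richness of \cite{F1}. The one-letter patterns
of an admissible set form a rich set. Evidently $G_\W$ is closed under products. It
is closed under inversion because no word repeats a letter:

\begin{lemma}\label{lem:inverse}
Let $\W$ be admissible and let $w\in\W$ have $k$ letters.
\begin{enumerate}
\item $(G_w)^{-1}\subseteq G_{w'}$ for some $w'\in\W$ with at most $3^k$ letters.
\item If $\exp:\fg\to G$ is onto, then $G_w$ lies in a group generated by
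one-parameter subgroups of $G^n$, each of which is contained in $G_{w'}$ for some
$w'\in\W$ with at most $3^k$ letters.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For fixed $g'\in G^{k-1}$ we
have $w(g,g')=a\,g^v\,b$, where $a,b\in G^n$ and $v\in\{0,\pm1\}^n$ do not depend on
$g$. Hence
\begin{align*}
 w(g,g')^{-1}&=w(e,g')^{-1}\;w(g^{-1},g')\;w(e,g')^{-1},\\
 w(\exp tY,g')\;w(e,g')^{-1}&=a\,(\exp tY)^v\,a^{-1}\qquad(Y\in\fg,\ t\in\R).
\end{align*}
Here $w(e,\cdot)$ is a subpattern with $k-1$ letters, and the last expression is a
one-parameter subgroup. Both claims follow, since $2\cdot3^{k-1}+k\le3^k$.
\end{proof}

The use of brackets to single out one component, as in the next proof, goes back to
\cite{LT}.

\begin{proposition}\label{prop:group}
Let $\W$ be admissible. Then $G_\W$ is a connected Lie subgroup of $G^n$ containing
$(G^{[n]})^n$, hence $N^n$. If $G$ is simply connected, then $G_\W$ is closed, and
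each of its compact subsets lies in a single $G_w$ with $w\in\W$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:inverse}, $G_\W$ is a group. Each $G_w$ is arcwise connected and
contains the unit, so (L1) applies. The Lie algebra of $G_\W$ contains
$Y\otimes v\in\fg\otimes\R^n$ for all $Y\in\fg$ and all one-letter patterns $v\in\W$.
Moreover,
\begin{equation}\label{eq:bracket}
 [Y\otimes v,\,Y'\otimes v']=[Y,Y']\otimes vv' .
\end{equation}
By admissibility, each standard basis vector of $\R^n$ is, up to sign, a
componentwise product of $n$ such $v$. So the Lie algebra contains
$\fg^{[n]}\otimes\R^n$.

Let $G$ be simply connected. Then $G_\W$ is the preimage of a connected Lie subgroup
of the simply connected nilpotent group $(G/G^{[n]})^n$, hence closed. It is a
countable union of the $\sigma$-compact sets $G_w$. By Baire's theorem one of them has
interior points in $G_\W$. A compact set is covered by finitely many translates of
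this one, and therefore by finitely many $G_{w_j}$ with $w_j\in\W$. The product of the
$w_j$ is the required pattern.
\end{proof}

The following lemma is a form of the classical deletion argument for commutator words
known as Higman's lemma.

\begin{lemma}\label{lem:higman}
Let $w$ be a pattern and $m\ge0$. Then $G_w$ lies in the group generated by
$(G^{[m+1]})^n$ and the sets $G_{w'}$, where $w'$ runs over the subpatterns of $w$ with
at most $m$ letters.
\end{lemma}
\begin{proof}
We use induction on the number $k$ of letters and may assume $k>m$. Regard $w$ as an
element of $\mathbb F^n$, with $\mathbb F$ the free group on these letters. Deleting the
$j$-th letter is an endomorphism $\delta_j$ of $\mathbb F^n$. Put
$\Delta_j(y):=y\,\delta_j(y)^{-1}$. Every $\delta_i$ commutes with every $\Delta_j$, and
$\delta_j\Delta_j$ is trivial. So $y:=\Delta_k\cdots\Delta_1(w)$ is killed by all
$\delta_j$. Consequently every nonconstant monomial in the Magnus expansion of a
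component of $y$ contains all $k$ variables. By Magnus' theorem \cite[Chapter 5]{MKS},
that component lies in the $k$-th term of the lower central series of $\mathbb F$. Thus
$y$ takes values in $(G^{[m+1]})^n$. On the other hand, $y$ is $w$ times a product of
proper subpatterns of $w$ and their inverses.
\end{proof}

\section{Generation of Subgroups in Linear Length}
We now ask how many letters are needed to produce all of $G_\W$.

\begin{definition}
A subset $Q\subseteq G$ is called \textbf{cheap} in $G$ iff there is a constant $C$
with the following property. For every $n$ and every rich $V\subseteq\{0,\pm1\}^n$ there
are $v^1,\dots,v^L\in V$ with $L\le Cn$ and $Q^n\subseteq G_{v^1}\cdots G_{v^L}$.
\end{definition}

Subsets, finite products, conjugates and homomorphic images of cheap sets are cheap. If
$K$ is a cheap normal subgroup and the image of $Q$ is cheap in $G/K$, then $Q$ is cheap.

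\subsection{Abelian Subgroups}
The next proof extends the device by which M\"ott\"onen, Vartiainen, Bergholm and
Salomaa \cite{MVBS} decompose uniformly controlled rotations. Their case is $\alpha=-1$
with a full Boolean cube as index set.

\begin{lemma}\label{lem:line}
Let $\K$ be $\R$ or $\C$ and let $\phi:(\K,+)\to G$ be a homomorphism. Assume that
$a\phi(z)a^{-1}=\phi(\alpha z)$ for all $z$, where $a\in G$ and
$\alpha\in\K\setminus\{0,1\}$. Then $\phi(\K)$ is cheap, with $L=3n-2$.
\end{lemma}
\begin{proof}
Let $V$ be rich and write $\alpha^m:=(\alpha^{m_1},\dots,\alpha^{m_n})$ for $m\in\Z^n$.
The vectors $\alpha^v$, $v\in V$, separate the indices. So they generate $\K^n$ as a
unital algebra.

We grow a tree with vertices in $\Z^n$, starting from $0$. Suppose that the vectors
$\alpha^m$ of the present vertices span a proper subspace of $\K^n$. This subspace
contains the unit, so it is not invariant under all $\alpha^v$. Hence there are a vertex
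$m$ and a $v\in V$ such that $\alpha^{m+v}$ lies outside it. Add the vertex $m+v$ and
join it to $m$. The process ends with a tree of $n$ vertices whose vectors form a basis.

Since the supports of the $v\in V$ cover all indices, the vectors $\alpha^mv$, with $m$ a
vertex and $v\in V$, span $\K^n$. Select a basis $\alpha^{m^l}u^l$, $l=1,\dots,n$, among
them. Applying $\phi$ componentwise, we have
\[
 \phi\Bigl(\sum_l z_l\,\alpha^{m^l}u^l\Bigr)=\prod_l a^{m^l}\,\phi(z_l)^{u^l}\,a^{-m^l}.
\]
Every element of $\phi(\K)^n$ has this form, and the $n$ conjugates on the right commute.
Arrange them along a closed walk from $0$ that runs through each edge of the tree twice.
The powers of $a$ then combine to $2(n-1)$ factors $a^{\pm v}\in G_v$ with $v\in V$. The
other $n$ factors lie in the sets $G_{u^l}$.
\end{proof}

\subsection{Semisimple Groups}
\begin{proposition}\label{prop:ss}
A connected semisimple Lie group $S$ with finite centre is cheap in itself. For $SU(2)$
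one may take $L=9n-6$.
\end{proposition}
\begin{proof}
Call $Y\in\fs$ reversible if $\Ad_aY=-Y$ for some $a\in S$. Then $\exp\R Y$ is cheap by
Lemma \ref{lem:line}. Each simple ideal contains a nonzero reversible element, because
the root reflections of a maximal torus (for a compact ideal) and the restricted root
reflections (for a noncompact one) are induced by elements of $S$. The span of the
reversible elements is an ideal, hence equals $\fs$. So some neighbourhood of $e$ is
cheap, and therefore every compact subset of $S$ is cheap.

As the centre is finite, $S=K\exp(\mathfrak a)K$ with $K$ compact and $\mathfrak a$ a
maximal split abelian subalgebra \cite[Chapters VI, VII]{Kn}. The restricted coroots span
$\mathfrak a$ and are reversible. Thus $\exp\mathfrak a$ is cheap, and so is $S$.
Finally, Euler angles write $SU(2)$ as a product of three one-parameter subgroups with
reversible generators.
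\end{proof}

\subsection{Tame Groups}
\begin{proposition}\label{prop:U}
$U$ is cheap in $G$. If $G$ is tame, then $N$ is cheap in $G$.
\end{proposition}
\begin{proof}
The second claim follows from the first and Proposition \ref{prop:ss}, applied to $N/U$.
For the first we may assume $G$ simply connected.
\begin{itemize}
\item \emph{$\fu$ is nilpotent and $[\fg,\fu]=\fu$.}

Let $\fg=\fs\oplus\fr$ be a Levi decomposition. Then $\fn=\fs\oplus\fu$ with
$\fu=\fn\cap\fr$. So $\fu$ is an ideal of $\fg$ contained in the nilpotent ideal
$[\fg,\fg]\cap\fr$. We have $[\fs,\fr]\subseteq\fu$, and complete reducibility gives
$[\fs,\fr]=[\fs,[\fs,\fr]]\subseteq[\fg,\fu]$. Hence
$\fn=[\fg,\fn]=\fs\oplus[\fg,\fu]$.

\item \emph{The vector group $E:=U/U^{[2]}$ is cheap in $G':=G/U^{[2]}$.}

Let $E_0\subseteq E$ be a cheap $G$-invariant subspace of maximal dimension, and suppose
$E_0\ne E$. Since $\fg\cdot(E/E_0)=E/E_0$, Engel's theorem shows that some $Y\in\fg$ has
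a nonzero complex eigenvalue on $E/E_0$. For suitable $t$, the element $a=\exp tY$ then
has an eigenvalue $\alpha\ne1$. So $E/E_0$ contains a copy of $\R$ or $\C$ on which $a$
acts as multiplication by $\alpha$. By Lemma \ref{lem:line} this copy is cheap in
$G'/E_0$. Its preimage in $E$ is therefore cheap in $G'$. The invariant subspace generated
by this preimage is a sum of finitely many conjugates of it, hence cheap. This contradicts
maximality.

\item \emph{$U$ is cheap.}

Given a rich $V$, the previous step provides a product $R$ of at most $Cn$ sets $G_v$ such
that $R\cap U^n$ maps onto $E^n$. Put $d:=\dim G$. By (L3), every element of
$U^{[k]}/U^{[k+1]}$ is a sum of $d$ values of the $k$-fold commutator on $E$. Apply this in
each component. Modulo $(U^{[k+1]})^n$, every element of $(U^{[k]})^n$ is then a product of
$d$ $k$-fold commutators of elements of $R\cap U^n$. Taking $k=1,\dots,d$ in turn, we find
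that $U^n$ lies in a fixed product of copies of $R$ and $R^{-1}$ whose number depends on $d$
only.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:linear}
For every tame $G$ there is a constant $C(G)$ with the following property. For every $n$,
every admissible $\W$ contains a pattern $w$ with at most $C(G)\,n$ letters such that
$G_\W=G_w$. For $G=SU(2)$, $9n-6$ letters suffice.
\end{theorem}
\begin{proof}
Let $d:=\dim G$, and let $\bar G$ be the simply connected group with Lie algebra
$\fg/\fn$. Then $K:=\bar G_\W$ is simply connected and nilpotent, of class at most $d$ and
of dimension at most $dn$. By Lemma \ref{lem:higman} with $m=d$ and by Lemma
\ref{lem:inverse}, $K$ is generated by one-parameter subgroups $\phi$, each of which lies
in the image of a pattern in $\W$ with at most $3^d$ letters. Their images span
$K/K^{[2]}$.

By (L3), $K^{[k]}/K^{[k+1]}$ is therefore a direct sum of lines, each of which is the image
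of a set
\[
 \bigl\{[\phi_1(t),[\phi_2(1),[\dots,\phi_k(1)]]]\ \big|\ t\in\R\bigr\}.
\]
Hence $K$ is a product of $\dim K$ such sets, ordered by increasing $k$. Each of them lies
in a product of at most $3^d$ of the subgroups $\phi$. So $K=\bar G_{w'}$ for some
$w'\in\W$ with at most $9^ddn$ letters.

Lifting to $\wt G$ and projecting to $G$ gives $G_\W\subseteq G_{w'}N^n$. Now apply
Proposition \ref{prop:U} to the one-letter patterns of $\W$. For $SU(2)$ use Proposition
\ref{prop:ss} directly.
\end{proof}

The linear order is optimal. If $G_\W=G^n$, as always happens for $G=[G,G]$, and
$\dim G>0$, then Sard's theorem shows that at least $n$ letters are needed. We have not
optimized the constants.

\section{Regular Points}
In this section $\gamma=(\gamma_1,\dots,\gamma_n)$ is a tuple of arcs and $X:=\im\gamma$.

\begin{definition}
A point $x\in X$ is called \textbf{regular} iff it is not an endpoint of any $\gamma_i$ and
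has a neighbourhood in which all arcs through $x$ have the same image. The set of the other
points of $X$ is denoted by $\Sigma$.
\end{definition}

Near a regular point, $X$ is an open interval, and each $\gamma_i$ either runs through this
interval once or misses it. In particular, $\Sigma$ is compact.

\begin{definition}
Let $F$ be a finite set of regular points, and orient $X$ near each of them. The
\textbf{pattern of $F$} has the points of $F$ as letters. Its $i$-th word lists the points
met by $\gamma_i$ in their order along $\gamma_i$, with exponent $\pm1$ according to the
direction of passage. A pattern \textbf{occurs in} $O\subseteq M$ iff it is the pattern of
some $F\subseteq O$. The pattern of a single point is its \textbf{type}.
\end{definition}

In \cite{BS1,F1} the corners of piecewise smooth paths are not counted as regular. There are
only finitely many of them, so this does not affect which types occur in an open set.

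\begin{lemma}\label{lem:sing}
$\Sigma$ is zero-dimensional. In particular, every nontrivial subarc of a $\gamma_i$ contains
regular points.
\end{lemma}
\begin{proof}
Let $D_{ij}$ be the boundary in $\R$ of the closed set $\gamma_i^{-1}(\im\gamma_j)$. It is
compact and nowhere dense, hence zero-dimensional, and so is its homeomorphic image
$\gamma_i(D_{ij})$. A point of $X$ outside all these images is regular. A finite union of
zero-dimensional compact sets in a metric space is zero-dimensional.
\end{proof}

\begin{lemma}\label{lem:bump}
If $w$ occurs in the open set $O$, then every element of $G_w$ equals $h_B(\gamma)$ for some
smooth form $B$ with compact support in $O$.
\end{lemma}
\begin{proof}
Let $J\subseteq O\setminus\Sigma$ be an oriented compact subarc, divided into three parts.
Choose a smooth function $f$ on $M$ that is $0$ near the first part and $1$ near the third.
Choose a smooth $\chi$ that is $1$ on the middle part and whose support is compact, lies in
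$O$ and meets $X$ only inside $J$. Then $\int_J\chi\,df=1$. So for $Y\in\fg$ the form
$Y\chi\,df$ has transport $\exp Y$ along $J$ and vanishes on $X\setminus J$.

Every $g\in G$ is a finite product of exponentials. Subdividing $J$, we can thus produce the
transport $g$ along $J$. Now do this on disjoint subarcs around the points of a set
$F\subseteq O$ with pattern $w$, and add the forms.
\end{proof}

The converse holds approximately, although $\Sigma$ may have positive length.

\begin{proposition}\label{prop:approx}
Let $A$ have compact support in the open set $O$. Then $h_A(\gamma)$ lies in the closure of
the union of the $G_w$, where $w$ runs over the patterns occurring in $O$.
\end{proposition}
\begin{proof}
\begin{itemize}
\item \emph{The case that $A$ vanishes near $\Sigma$.}

The components of $(X\setminus\Sigma)\cap O$ are open in $X$. Each is an open subarc that any
$\gamma_i$ traverses once or misses. Only finitely many of them meet the compact set
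$X\cap\supp A$. Let $F$ consist of one point from each of these. Then $h_A(\gamma)$ is the
pattern of $F$, evaluated at the transports along these components.

\item \emph{The general case.}

Fix a Riemannian metric on $M$, a norm on $\fg$ and $\varepsilon>0$. For
$z\in\Sigma\cap\supp A$ choose a smooth $\xi_z:M\to\fg$ with $\xi_z(z)=0$ and $d\xi_z=A$ at
$z$, and put $u_z:=\exp\xi_z$. On some neighbourhood $O_z\subseteq O$ of $z$ we have
$|\xi_z|<\varepsilon$ and $|u_z^{-1}du_z-A|<\varepsilon$. For $z\in\Sigma\setminus\supp A$
put $\xi_z:=0$, $u_z:=e$ and $O_z:=M\setminus\supp A$.

By Lemma \ref{lem:sing}, $\Sigma$ is a finite disjoint union of compact sets
$\Sigma_l\subseteq O_{z_l}$. Choose smooth $\chi_l:M\to[0,1]$ with pairwise disjoint compact
supports, such that $\supp\chi_l\subseteq O_{z_l}$ and $\chi_l=1$ near $\Sigma_l$. Define
\[
 A':=A+\sum_l\chi_l\,(u_{z_l}^{-1}du_{z_l}-A),\qquad
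 u:=\exp\sum_l\chi_l\,\xi_{z_l}.
\]
Near $\Sigma$ we have $A'=u^{-1}du$. So the gauge transform $A'':=uA'u^{-1}-du\,u^{-1}$
vanishes near $\Sigma$. It has compact support in $O$, and the first case applies to it. We
have
\[
 h_{A''}(\gamma_i)=u(\gamma_i(0))\;h_{A'}(\gamma_i)\;u(\gamma_i(1))^{-1}.
\]
For $\varepsilon\to0$, both $A'\to A$ and $u\to e$ uniformly. Hence
$h_{A''}(\gamma)\to h_A(\gamma)$.\qedhere
\end{itemize}
\end{proof}

\section{Fans and Their Groups}
Two arcs starting at the same point have the same \textbf{germ} iff they share a nontrivial
initial segment, up to parametrization.

\begin{definition}
\begin{itemize}
\item A \textbf{fan} based at $p$ is a tuple $c=(c_1,\dots,c_n)$ of arcs that start at $p$
and have pairwise different germs.
\item A pattern is \textbf{recurrent} iff it occurs in every neighbourhood of $p$. The set of
recurrent patterns is denoted by $\W(c)$.
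\item An open neighbourhood $O$ of $p$ is \textbf{stable} iff all patterns with at most $n$
letters that occur in $O$ are recurrent.
\end{itemize}
\end{definition}

Stable neighbourhoods exist, since there are only finitely many patterns with at most $n$
letters. The set $\W(c)$ depends on the germs only, and none of these notions involves $G$.
Nothing is assumed about the intersections of the arcs. For instance, two of them may
traverse infinitely many common segments near $p$ in opposite directions.

\begin{lemma}
$\W(c)$ is admissible for every fan $c$.
\end{lemma}
\begin{proof}
Subpatterns of recurrent patterns are clearly recurrent. Let $w,w'$ be recurrent and let $O$
be a neighbourhood of $p$. Choose $F'\subseteq O$ with pattern $w'$, and $t>0$ with
$F'\cap c([0,t])=\emptyset$. By injectivity, $O\setminus c([t,1])$ is a neighbourhood of $p$.
It contains some $F$ with pattern $w$. On each arc the points of $F$ precede those of $F'$,
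so $F\cup F'$ has pattern $ww'$.

Let $i\ne j$ and $t>0$. If $c_i([0,t])$ were contained in $\im c_j$, it would be an initial
segment of $c_j$, being connected and containing $p$. So it contains a subarc disjoint from
$\im c_j$. By Lemma \ref{lem:sing} it contains a regular point whose type has $v_i\ne0=v_j$.
There are only finitely many types, so one such type is recurrent. Likewise, some type with
$v_i\ne0$ is recurrent if $n=1$.
\end{proof}

We call $H_c:=G_{\W(c)}$ the \textbf{group of the fan}. By Proposition \ref{prop:group} it is
a connected Lie subgroup of $G^n$. By Lemma \ref{lem:higman} it is generated by $(G^{[n]})^n$
and the images of the finitely many recurrent patterns with at most $n$ letters.

\begin{proposition}\label{prop:upper}
If $A$ has compact support in a stable neighbourhood $O$, then $h_A(c)\in H_c$.
\end{proposition}
\begin{proof}
Both the transports and the group are images of the corresponding objects for $\wt G$. So we
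may assume $G$ simply connected, and then $H_c$ is closed. If $w$ occurs in $O$, its
subpatterns with at most $n$ letters are recurrent. Lemma \ref{lem:higman} and Proposition
\ref{prop:group} give $G_w\subseteq H_c$. Now apply Proposition \ref{prop:approx}.
\end{proof}

\section{Parallel Transports along Fans and Webs}\label{sec:main}
We are now able to prove the first main result.

\begin{theorem}\label{thm:fan}
For every fan $c$ there is some $t_0\in(0,1)$ such that the following holds for every
connected Lie group $G$, every $A\in\A$ and every $t\in(0,1]$.
\begin{enumerate}
\item If $A'\in\A$ coincides with $A$ on $c([t_0,1])$, then $h_{A'}(c)\in H_c\,h_A(c)$.
\item Let $\tau=0$. For every open $\Omega\supseteq c((\tau,t))$ and every
$h\in H_c\,h_A(c)$ there is an $A'\in\A$ with $h_{A'}(c)=h$ such that $A'-A$ has compact
support in $\Omega$.
\item If $G$ is tame, there is some $t'\in(0,t)$, depending only on $c$, $G$ and $t$, such
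that the second statement holds for all $\tau\in[0,t']$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a stable neighbourhood $O$ and $t_0\in(0,1)$ with $c([0,t_0])\subseteq O$.
\begin{itemize}
\item \emph{The first statement.}

Choose a smooth $\chi$ with compact support in $O$ that is $1$ on $c([0,t_0])$. The transports
over $[t_0,1]$ cancel in the outer terms of
\[
 h_{A'}(c)\,h_A(c)^{-1}=h_{A'}(c|_{[0,t_0]})\,h_A(c|_{[0,t_0]})^{-1}
 =h_{\chi A'}(c)\,h_{\chi A}(c)^{-1}.
\]
The right-hand side lies in $H_c$ by Proposition \ref{prop:upper}.

\item \emph{Inserting a recurrent pattern.}

Fix $0<b<t$ with $c([0,b])\cap c([t_0,1])=\emptyset$. Given $w\in\W(c)$, choose
$F\subseteq M\setminus c([b,1])$ with pattern $w$. Then choose $a\in(0,b)$ such that $c([0,a])$
is disjoint from $F\cup c([b,1])$. The number $a$ does not depend on $A$.

Let $\Omega\supseteq c([a,b])$ be open. Choose a smooth $f:M\to[0,1]$ that is $1$ on
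$c([a,b])$ and has compact support in $\Omega\setminus c([t_0,1])$. Put
\[
 A_1:=(1-f)A,\qquad h_-:=h_{A_1}(c|_{[0,a]}),\qquad h_+:=h_{A_1}(c|_{[b,1]}).
\]
If $\psi$ is smooth, equals $1$ on $c([0,a])$ and has compact support in
$O\setminus c([b,1])$, then $h_-=h_{\psi A_1}(c)$. So $h_-\in H_c$ by Proposition
\ref{prop:upper}. By the first statement, $h_-h_+=h_{A_1}(c)\in H_c\,h_A(c)$. For
$h\in H_c\,h_A(c)$ it follows that
\[
 g:=h_-^{-1}\,h\,h_+^{-1}\in H_c .
\]
Suppose that even $g\in G_w$. Then Lemma \ref{lem:bump} gives a form $B$ with $h_B(c)=g$ and
compact support in $\Omega\setminus(c([0,a])\cup c([b,1]))$. The connection $A':=A_1+B$ has
$h_{A'}(c)=h_-\,g\,h_+=h$, as required. It remains to choose $w$ such that $g\in G_w$.

\item \emph{The third statement.}

By Theorem \ref{thm:linear} we can take $w$ with $G_w=H_c$. Put $t':=a/2$.

\item \emph{The second statement.}

Lifting $h\,h_A(c)^{-1}$ to $\wt G_{\W(c)}$, we may assume $G$ simply connected. Since
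$0\le f\le1$, the distance from $e$ of the $i$-th component of $h_\pm$ in a left-invariant
metric is at most $\int_0^1|A(\dot c_i)|$. As $H_c$ is closed, $g$ therefore lies in a compact
subset of $H_c$ that depends on $A$ and $h$, but not on $w$, $a$ or $f$. By Proposition
\ref{prop:group} we can choose $w$ such that $G_w$ contains this set. The inclusion
$c([a,b])\subseteq\Omega$ holds for every $a>0$, because $\tau=0$.\qedhere
\end{itemize}
\end{proof}

Let us turn to webs. We keep only those conditions on a tassel that we need, so all tassels of
\cite{F1} are included.

\begin{definition}
\begin{itemize}
\item A \textbf{tassel} based at $p$ is a tuple $T=(c_1,\dots,c_n)$ of arcs starting at $p$,
with pairwise different images, such that $c_i(s)=c_j(s')$ implies $s=s'$, and such that the
type of every regular point occurs in every neighbourhood of $p$.
\item Following \cite{F1}, a restriction $T|_{[\tau,t]}$ is called \textbf{holonomically
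isolated} iff for every $A\in\A$ and every closed set $K$ disjoint from $T((\tau,t))$, each
element of $\A_{T|_{[\tau,t]}}$ is attained by a connection that coincides with $A$ on $K$.
\end{itemize}
\end{definition}

The two further requirements for isolation in \cite{F1}, on self-intersections and endpoints,
hold automatically here. We orient a tassel by its parameter, so that its types form a set
$V\subseteq\{0,1\}^n$. Let $V^{(k)}\subseteq\R^n$ be the span of all componentwise products of
$k$ elements of $V$.

The following example will be needed. Let $\dim M\ge2$ and $m\ge2$. Choose smooth functions
$\beta_j$, $j\geq0$, that are positive on $(2^{-j-1},2^{-j})$, vanish elsewhere and have
$C^j$-norm at most $2^{-j}$. The \textbf{cube tassel} $T_m$ consists of the $2^m$ smooth
embedded arcs given in a chart by
\[
 c_\epsilon(s)=\Bigl(s,\ \sum_{j\ge0}(-1)^{\epsilon_{j\bmod m}}\beta_j(s),\ 0,\dots,0\Bigr),
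 \qquad\epsilon=(\epsilon_0,\dots,\epsilon_{m-1})\in\{0,1\}^m .
\]
It is a tassel also in the sense of \cite{F1}, and $T_2$ is essentially the example of
\cite{BS2}. Its types are the functions $\epsilon\mapsto\epsilon_j$ and
$\epsilon\mapsto1-\epsilon_j$. For a tuple $y=(y_\epsilon)$ in an abelian group, let
$\lambda(y)$ be the product (or sum) of the $y_\epsilon$ with exponents (or signs)
$(-1)^{\epsilon_0+\dots+\epsilon_{m-1}}$. A product of fewer than $m$ types is independent of
some $\epsilon_j$. Therefore
\begin{equation}\label{eq:lambda}
 \lambda(V^{(k)})=0\qquad\text{for }k<m .
\end{equation}

\begin{theorem}\label{thm:tassel}
Let $G$ be a connected Lie group. For a tassel $T$ with $n$ arcs and set of types $V$, let $H$
be the connected Lie subgroup of $G^n$ with Lie algebra
\begin{equation}\label{eq:lie}
 \sum_{k\ge1}\fg^{[k]}\otimes V^{(k)} .
\end{equation}
Then we have, for every trivialization over the endpoints:
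\begin{enumerate}
\item For every $t\in(0,1]$, $T|_{[0,t]}$ is holonomically isolated and $\A_{T|_{[0,t]}}=H$.
\item Let $G$ be tame. For every $t\in(0,1]$ there is some $t'\in(0,t)$ such that
$T|_{[\tau,t]}$ is holonomically isolated and $\A_{T|_{[\tau,t]}}=H$ for all $\tau\in[0,t']$.
Moreover,
\[
 H=G_{v^1}\cdots G_{v^L}\qquad\text{for some }v^1,\dots,v^L\in V\text{ with }L\le C(G)\,n .
\]
\item Let $G$ not be tame and let $\dim M\ge2$. Then the cube tassel $T=T_m$ with $m=\dim G+1$
has $\A_{T|_{[\tau,t]}}\ne H$ for all $0<\tau<t\le1$.
\end{enumerate}
\end{theorem}

Groups with Lie algebras of the form \eqref{eq:lie} are familiar from the theory of
nilmanifolds as Leibman groups \cite{Le}. For $T_m$ one gets the Host--Kra cube group
\cite[Appendix E]{GT}. The obstruction in the third statement is akin to Milnor's inequality
\cite{Mi}. We derive it by Lusztig's argument of counting the components of a real algebraic
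set; see \cite{Gr}.

\begin{proof}
\begin{itemize}
\item \emph{$T$ is a fan and $H_T=H$.}

Two arcs of $T$ have different images. By Lemma \ref{lem:sing}, some regular point lies on
exactly one of them. Its type is recurrent, so their germs differ.

Sort a finite set of regular points by parameter value. Different points with the same value
lie on no common arc. So every pattern that occurs is a product of types, and hence recurrent.
Thus $H_T$ is generated by the subgroups $G_v$, $v\in V$. Its Lie algebra is generated by the
spaces $\fg\otimes v$, and equals \eqref{eq:lie} by \eqref{eq:bracket}.

\item \emph{$\A_{T|_I}\subseteq H$ for every compact interval $I\subseteq[0,1]$.}

We may assume $G$ simply connected, so that $H$ is closed. Every pattern of $T|_I$ is a pattern
of $T$. Cut off the connection away from $\im T$ and apply Proposition \ref{prop:approx} with
$O=M$.

\item \emph{The first two statements.}

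Let $\tau=0$, or let $G$ be tame and $\tau\le t'$ with $t'$ from Theorem \ref{thm:fan}. Let
$A\in\A$ and $h\in H$, and let $K$ be closed and disjoint from $T((\tau,t))$. The complement
$\Omega$ of $K\cup T([0,\tau])\cup T([t,1])$ is open and contains $T((\tau,t))$. By the
previous step,
\[
 h':=h_A(T|_{[0,\tau]})\;h\;h_A(T|_{[t,1]})\in H=H\,h_A(T).
\]
Theorem \ref{thm:fan} gives an $A'$ with $h_{A'}(T)=h'$ that equals $A$ outside $\Omega$. Then
$A'=A$ on $K$ and $h_{A'}(T|_{[\tau,t]})=h$. The product formula is Theorem \ref{thm:linear},
since all recurrent patterns are products of types.

\item \emph{The third statement: notation.}

Suppose that $\A_{T|_{[\tau,t]}}=H$ for $T=T_m$ and some $\tau>0$. We show that $G$ is tame.
The image of $T|_{[\tau,t]}$ is a finite graph. Taking one point on each edge, we get $H=G_w$
for a product $w=v^1\cdots v^L$ of types.

Write $G=\wt G/D$, and let $\wt N\subseteq\wt G$ and $\wt H\subseteq\wt G^n$ be the connected
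Lie subgroups over $N$ and $H$. Write $\wt G$ as the semidirect product of its radical and a
Levi subgroup $S\subseteq\wt N$. Let $\sigma:\wt G\to S$ be the projection and $Z$ the
discrete centre of $S$. Then $\sigma(D)\subseteq Z$ and $N/U\cong S/\sigma(D\cap\wt N)$. The
centre of this group is $Z/\sigma(D\cap\wt N)$, and we must show that it is finite.

\item \emph{The set $\Lambda:=\lambda(S_w\cap Z^n)\subseteq Z$ is finite.}

$S/Z$ is the identity component of the real algebraic group $\mathrm{Aut}(\fs)$. So the set
$R$ of all $s\in(S/Z)^L$ with trivial $w(s)$ is semialgebraic, and has finitely many connected
components \cite[Chapter 2]{BCR}. For a lift $\tilde s\in S^L$ of $s\in R$ we have
$w(\tilde s)\in Z^n$. Changing the lift multiplies $w(\tilde s)$ by $\prod_lz_l^{v^l}$ with
$z_l\in Z$. By \eqref{eq:lambda} this does not change $\lambda(w(\tilde s))$. Thus
$s\mapsto\lambda(w(\tilde s))$ is a well-defined continuous map from $R$ to the discrete group
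$Z$. Its image is $\Lambda$.

\item \emph{If $y\in D^n\cap\wt H$, then $\lambda(y)\in D\cap\wt N$.}

The group $\wt G/\wt N$ is simply connected and nilpotent of class less than $m$. Let $\bar y$
be the image of $y$ in its $n$-th power. By (L3), $\log\bar y$ lies in the image of
\eqref{eq:lie}, in which only terms with $k<m$ survive. So $\lambda(\log\bar y)=0$ by
\eqref{eq:lambda}. The components of $\log\bar y$ are central, whence $\lambda(\bar y)=e$.

\item \emph{Conclusion.}

Let $z\in Z$. The tuple $\hat z$ with entry $z$ at $\epsilon=0$ and $e$ elsewhere lies in
$\wt N^n\subseteq\wt H$. Since $H=G_w$, there is some $y\in D^n$ with
$\hat zy\in\wt G_w\subseteq\wt H$. Then $y\in\wt H$, and so $\lambda(y)\in D\cap\wt N$.
Applying $\sigma$ gives $\hat z\,\sigma(y)\in S_w\cap Z^n$, hence
$z\,\sigma(\lambda(y))\in\Lambda$. Therefore $Z=\Lambda\,\sigma(D\cap\wt N)$, and $G$ is
tame.\qedhere
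\end{itemize}
\end{proof}

A connected linear algebraic group is tame. In this case $H=G_{v^1}\cdots G_{v^L}$ is a
semialgebraic subgroup, hence closed. So Theorem \ref{thm:tassel} contains
\cite[Theorem 7.5]{F1}, with $q(n)\le C(G)\,n$. For general $G$ the group $H$ need not be
closed. Indeed, for $T_2$ it follows from \eqref{eq:lambda} and \eqref{eq:lie} that
$(g,e,e,e)\in H$ iff $g\in[G,G]$.

\begin{corollary}
For every connected Lie group, every web in the sense of \cite{F1} is holonomically isolated.
Its set of parallel transports is the direct product of the groups $H$ of its tassels.
\end{corollary}
\begin{proof}
Lemma 5.2 of \cite{F1} holds for all connected Lie groups. It states that a finite union of
holonomically isolated tuples, none of which meets another one at an interior parameter value
of the latter, is holonomically isolated, and that its set of transports is the product of
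theirs. Different tassels of a web meet at endpoints only.
\end{proof}

\section{Arbitrary Families of Paths}
We do not claim that rectifiable paths can be decomposed into webs. Their transports can be
described without such a decomposition.

Let $\gamma$ be a finite tuple of paths, each written as a product of arcs, and let
$p\in\im\gamma$. Cut the arcs through $p$ at $p$ and orient the resulting halves away from
$p$. For each germ obtained in this way, choose a common initial segment of all halves with
that germ. These segments form a fan $c^p$, whose group we denote by $H_p$. The components of
an element of $H_p$ are indexed by germs. Choose an open neighbourhood $O_p$ of $p$ that
misses the arcs not passing through $p$, the remaining parts of the halves, and
$c^p([t_0,1])$, with $t_0$ from Theorem \ref{thm:fan}. If $A'=A$ outside $O_p$, then
\begin{equation}\label{eq:local}
 h_{A'}(c^p)\in H_p\,h_A(c^p),\qquad\text{and}\qquad
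 h_{A'}(c^p)=h_A(c^p)\ \Longrightarrow\ h_{A'}(\gamma)=h_A(\gamma).
\end{equation}

For distinct points $p_1,\dots,p_m\in\im\gamma$ we define
$\Pi:H_{p_1}\times\dots\times H_{p_m}\to G^n$ as follows. To get the $i$-th component of
$\Pi(h_1,\dots,h_m)$, follow $\gamma_i$. Write down $(h_k)_\xi^{-1}$ whenever it arrives at
$p_k$ along a germ $\xi$, and $(h_k)_\xi$ whenever it leaves $p_k$ along $\xi$. Then multiply
these elements in order.

\begin{theorem}\label{thm:global}
For every finite tuple $\gamma$ of paths there are points $p_1,\dots,p_m$ such that
\[
 \A_\gamma=\Pi(H_{p_1}\times\dots\times H_{p_m})
\]
for every connected Lie group $G$. If $G$ is tame, $\A_\gamma$ is the image of a map
$G^r\to G^n$ given by group words. In particular, $\A_\gamma$ is compact if $G$ is compact,
and semialgebraic if $G$ is linear algebraic.
\end{theorem}
\begin{proof}
Choose distinct $p_1,\dots,p_m$ such that the $O_{p_k}$ cover $\im\gamma$, and remove $p_l$
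from $O_{p_k}$ for $l\ne k$. Choose smooth $\chi_k$ with compact support in $O_{p_k}$ such
that the interiors of the sets $\{\chi_k=1\}$ still cover $\im\gamma$. Then $\chi_k=1$ near
$p_k$. Take $b>0$ so small that the sets $c^{p_k}([0,b])$ are pairwise disjoint and $\chi_k=1$
on $c^{p_k}([0,b])$. Put
\[
 \Omega_k:=O_{p_k}\setminus\Bigl(c^{p_k}([b,1])\cup\bigcup_{l\ne k}\supp\chi_l\Bigr).
\]
This is a neighbourhood of $p_k$. By Lemma \ref{lem:bump}, every $h_k\in H_{p_k}$ equals
$h_{B_k}(c^{p_k})$ for some $B_k$ with compact support in $\Omega_k$. By construction,
$h_{B_1+\dots+B_m}(\gamma)=\Pi(h_1,\dots,h_m)$. This proves one inclusion.

Conversely, let $A_0\in\A$. We define $A_k:=(1-\chi_k)A_{k-1}+B_k$ inductively. By
\eqref{eq:local} there is some $h_k\in H_{p_k}$ with
\[
 h_{A_{k-1}}(c^{p_k})=h_k\;h_{(1-\chi_k)A_{k-1}}(c^{p_k}),
\]
and we take $B_k$ as above for this $h_k$. The form $(1-\chi_k)A_{k-1}$ vanishes on
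$c^{p_k}([0,b])$, and $B_k$ vanishes on $c^{p_k}([b,1])$. So the right-hand side is
$h_{A_k}(c^{p_k})$. By \eqref{eq:local}, $h_{A_k}(\gamma)=h_{A_{k-1}}(\gamma)$. Finally,
$A_m=\prod_k(1-\chi_k)\,A_0+\sum_kB_k$, and the first term vanishes on $\im\gamma$. Hence
$h_{A_0}(\gamma)=\Pi(h_1,\dots,h_m)$.

The claims for tame $G$ follow from Theorem \ref{thm:linear}.
\end{proof}

As a last application, consider generalized connections. These are the homomorphisms to $G$
from the groupoid of paths modulo reparametrization and retracing, with the topology of
pointwise convergence. After trivializing each fibre, smooth connections are among them. The
next result extends the criteria of \cite{F3} and \cite[Proposition 7.9]{F1} for immersed
paths.

\begin{proposition}
Let $\dim M\ge2$. The smooth connections are dense among the generalized ones iff $[G,G]$ is
dense in $G$. Every generalized connection agrees with some smooth one on any given finite set
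of paths iff $[G,G]=G$.
\end{proposition}
\begin{proof}
\begin{itemize}
\item \emph{Reduction to a triangular system.}

We use the idea behind the hyphs of \cite{F2}. Let finitely many subarcs of arcs
$\gamma_1,\dots,\gamma_r$ be given. We claim that they are products of subarcs
$\delta_1,\dots,\delta_s$ of the $\gamma_i$ and of their inverses, such that each $\delta_k$
contains a germ, at some point and in some direction, that lies on no $\delta_l$ with $l<k$.

To see this, cut $\gamma_r$ at the endpoints of its given subarcs. If all germs contained in a
piece lie on $\gamma_1,\dots,\gamma_{r-1}$, then by compactness the piece is a finite product
of subarcs of these arcs and their inverses. Add those subarcs to the given subarcs of
$\gamma_1,\dots,\gamma_{r-1}$, apply induction on $r$, and append the other pieces of
$\gamma_r$.

\item \emph{Sufficiency.}

Let the distinguished germ of $\delta_k$ start at $p$, and form $c^p$ and $O_p$ for
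$(\delta_1,\dots,\delta_s)$. By Proposition \ref{prop:group} and Theorem \ref{thm:fan}, a change
of $A$ inside $O_p$ can multiply the transport along the corresponding arc of $c^p$ by any
element of $N$, leaving the other arcs of $c^p$ unaffected. As $N$ is normal, $h_A(\delta_k)$
can be moved to any point of $N\,h_A(\delta_k)$ without changing $h_A(\delta_l)$ for $l<k$. Do
this for $k=1,\dots,s$ in turn. If $[G,G]=G$, then $N=G$. If $[G,G]$ is dense, then inductively
each $G^{[k]}$ is dense, and so is $N$.

\item \emph{Necessity.}

By \eqref{eq:lambda} and Theorem \ref{thm:tassel}, the transports of smooth connections along
$T_2$ satisfy $\lambda=e$ in $G/[G,G]$. Let $\nu(\gamma)$ count the departures of a path
$\gamma$ along the initial germ of the first arc of $T_2$, minus the arrivals along it. For
every $g\in G$, the map $\gamma\mapsto g^{\nu(\gamma)}$ is a generalized connection with value
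$(g,e,e,e)$ on $T_2$. It can be matched there only if $g\in[G,G]$, and approximated only if $g$
lies in the closure of $[G,G]$.\qedhere
\end{itemize}
\end{proof}

\appendix
\section{Triviality of the Bundle near the Paths}\label{app:triv}
Let $X$ be the image of finitely many arcs. By the purely topological Lemma \ref{lem:sing},
$\Sigma$ is covered by finitely many disjoint open sets over which the bundle is trivial. So
there is a section over some open $O\supseteq\Sigma$. The compact set $X\setminus O$ lies in the
interiors of finitely many disjoint compact subarcs of $X\setminus\Sigma$. As $G$ is connected,
the values of the section at the ends of such a subarc can be joined by a section over it. This
gives a continuous section over $X$. A continuous section of a smooth fibre bundle over a closed
set extends to a neighbourhood, where it can be approximated by a smooth section. Hence the bundle
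is trivial near $X$.

\section{Injectivity Cannot Be Dropped}
By Theorem \ref{thm:fan}, the transports along a fan of the connections supported in a
sufficiently small neighbourhood of its base point form a group. This fails for general
rectifiable curves, even if $G=SU(2)$ and the curves never return to the base point.

Thom \cite{Th} proved that for every $\varepsilon>0$ there is a nontrivial word $w$ in two letters
with $\|1-w(g,g')\|\le\varepsilon$ for all $g,g'\in U(2)$, in the operator norm. Let $w_k$ be such a
word for $\varepsilon=2^{-k}$, $k\ge1$. Let $c_1$ be a straight segment in $\R^3$ starting at $p$,
and let $q_k\to p$ be distinct interior points of it. Attach two simple loops $a_k,b_k$ at $q_k$,
such that there are no further intersections. Let $c_2$ follow $c_1$, but run through
$w_k(a_k,b_k)$ on reaching $q_k$. If the loops are short enough, $c_2$ is rectifiable. For every
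smooth connection we have
\[
 \|h_A(c_1)-h_A(c_2)\|\le\sum_{k\ge1}2^{-k}=1 .
\]
The transports of the connections supported in a given neighbourhood of $p$ include the diagonal
of $SU(2)^2$. They also include a point off the diagonal, since $SU(2)$ contains a free group of
rank two. A subgroup with these two properties contains $\{1\}\times K$ for a nontrivial normal
subgroup $K$ of $SU(2)$, and hence $(1,-1)$. This is excluded by the estimate.

\end{document}
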